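\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{mydef}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Dis}{\mathcal{D}}
\newcommand{\tu}{\tilde u}
\newcommand{\tj}{\tilde\jmath}
\newcommand{\tG}{\tilde G}
\newcommand{\trho}{\tilde\rho}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Mutual friction from viscous drag]{Mutual friction from viscous drag in the Pitaevskii model of superfluidity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
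We study Pitaevskii's micro-scale model of superfluidity on a rotating two-dimensional torus, with its pointwise coupling between the Schr\"odinger and Navier--Stokes equations, in a limit of many quantized vortices. We prove that well-prepared weak solutions converge to solutions of the Hall--Vinen--Bekharevich--Khalatnikov two-fluid equations, with mass transfer and second viscosity, as long as the latter are smooth. Each vortex drags a layer of normal fluid along with it. As a result, the mutual friction parameter is the geometric mean of the relaxation rate and the viscosity, and does not depend on the size of the vortex cores. To have global solutions, we truncate the mass transfer outside a fixed range of densities. The truncation disappears in the limit.
\end{abstract}

\maketitle
\setcounter{tocd2}{2}
\tableofcontents

\section{Introduction}

Below the lambda point, liquid helium behaves like a mixture of a viscous normal fluid and an inviscid superfluid. The vorticity of the superfluid is carried by quantized vortices, through which the two fluids exert a force on each other, known as \emph{mutual friction}. This force is modeled differently at different scales. At the scale of the vortex core, Pitaevskii \cite{P59} coupled the nonlinear Schr\"odinger equation (NLS) to the Navier--Stokes equations (NSE) through a relaxation mechanism. At intermediate scales one follows individual vortices \cite{Sch}. At large scales one uses the Hall--Vinen--Bekharevich--Khalatnikov (HVBK) equations \cite{HV,BK,Kh}. In the last two descriptions, the friction coefficients are supplied from outside. Jang, Jayanti, and Kukavica \cite{JJK1} single out a description valid across these scales as the main goal of superfluid modeling. In this article we pass from the smallest scale to the largest in two dimensions, and compute the coefficients.

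The mathematical work on these models has concerned their well-posedness. For the Pitaevskii model, Jayanti and Trivisa proved local existence and uniqueness results \cite{JT1,JT2}. Global and almost global solutions with small data were constructed in \cite{JJK1,JJK2}, in a regime where the condensate decays. For versions of the HVBK equations, global regularity is known in 2D \cite{JT3}, and local analytic solutions exist in 3D \cite{J}.

Vortex dynamics is much better understood when the normal fluid is absent or prescribed. The motion law of finitely many vortices of the NLS was derived in \cite{CJ,LX}; see \cite{dP} for recent work on filaments. Damping was included in \cite{Mi,KMMS}, and a given forcing in \cite{ST,Ch}. Mean-field limits of many vortices were obtained in \cite{JSp,KS} for very dilute configurations. Serfaty \cite{Se17} then introduced a modulated energy method which covers many more regimes, and found that the limit can be compressible. Duerinckx and Serfaty \cite{DS} extended it to the mixed flow with pinning and forcing. In the damped models, a vortex with core size $\eps$ feels a friction proportional to $\lambda|\log\eps|$, where $\lambda$ is the damping constant.

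The normal fluid in Pitaevskii's model is not prescribed, and this changes the answer. The force on it is concentrated near the vortices, so it is dragged along, and the friction is reduced. This effect was recognized by Hall and Vinen \cite{HV}; see \cite{P77,So} for physical calculations of the friction coefficients. We work in a regime where $\lambda|\log\eps|\to\infty$, so that a normal fluid which did not yield would lock the vortices to itself. We prove that the friction stays finite, and that its parameter is
\begin{equation}\label{gamma}
\gamma=\sqrt{\Lambda\nu},
\end{equation}
where $\Lambda=2\lambda/\hbar$ is the relaxation rate and $\nu$ is the viscosity. The main difficulty is that the normal velocity differs from its limit by an amount of order one at every vortex. Its gradient does not converge strongly, and the defect determines the limiting equations.

\subsection{Notation}
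We write $\T^2=\R^2/\mathbb Z^2$, $x^\perp=(-x_2,x_1)$, $\nabla^\perp=(-\partial_2,\partial_1)$, and $\curl v=\partial_1v_2-\partial_2v_1$. The norm of $L^s(\T^2)$ is $\|\cdot\|_s$, with $\|\cdot\|=\|\cdot\|_2$, and $\|\cdot\|_*$ is the norm dual to the Lipschitz functions. Integrals without a domain are over $\T^2$. We set $L=|\log\eps|$. Constants in $\lesssim$ and $O(\cdot)$ are independent of $\eps$, and $o(1)$ tends to zero with $\eps$, uniformly in time. The letter $P$ stands for any quantity bounded by a fixed power of $L$.

\subsection{Organization of the paper}
Section~\ref{s:model} contains the model and the main results. In Section~\ref{s:apriori} we locate the vortices and describe the wavefunction near them. The layer of dragged fluid is analyzed in Section~\ref{s:layer}, and the limit is proved in Section~\ref{s:limit}. Solutions and initial data are constructed in Section~\ref{s:exist}.

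\section{Mathematical model and main results}\label{s:model}

We use the form of Pitaevskii's equations studied in \cite{JJK1}. The normal fluid is incompressible and inhomogeneous, and the internal energy depends only on the wavefunction. We make the following choices.
\begin{enumerate}
\item The self-interaction is cubic and includes a chemical potential, so that the condensate persists. Its energy density is $F=\frac{\hbar^2}{4\eps^2}(1-|\psi|^2)^2$.
\item We keep Planck's constant, and set $\hbar=1/(2\pi N)$ with $N\in\mathbb N$. There is no drag term.
\item The frame rotates with angular velocity $\frac12$, and a trap cancels the centrifugal force. We put $A(x)=\frac12x^\perp$ and $D=\hbar\nabla-iA$. The fluid variables are periodic, and $\psi(x+e_k)=e^{iA(e_k)\cdot x/\hbar}\psi(x)$ for $k=1,2$. Thus $\psi$ has total degree $N$ in each cell. Its Sobolev norms are defined using $D$.
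\item Fix $0<m_f<M_f$, and a Lipschitz function $0\le\chi\le1$ which equals $1$ on $[m_f,M_f]$ and is positive exactly on $(m_f/2,2M_f)$. It cuts off the mass transfer at extreme densities (see Remark~\ref{r:trunc}).
\end{enumerate}
With $H=-\frac12D^2+\frac{\hbar^2}{2\eps^2}(|\psi|^2-1)$, the equations are
\begin{align}
\hbar\partial_t\psi+\lambda B\psi&=-iH\psi,\tag{NLS}\label{NLS}\\
B&=H+iu\cdot D+\tfrac12|u|^2,\tag{CPL}\label{CPL}\\
\partial_t\rho+\dv(\rho u)&=\Gamma+\Gamma_c,\tag{CON}\label{CON}\\
\partial_t(\rho u)+\dv(\rho u\otimes u)+\rho u^\perp+\nabla q-\nu\Delta u&=f+\tfrac12\Gamma_cu,\tag{NSE}\label{NSE}\\
\dv u&=0.\tag{DIV}\label{DIV}
\end{align}
Here $\rho$, $u$, and $q$ are the density, velocity, and pressure of the normal fluid, and
\[
\Lambda=\frac{2\lambda}{\hbar},\qquad \Gamma=\Lambda\re(\bar\psi B\psi),\qquad f=-\Lambda\im(\overline{D\psi}\,B\psi),\qquad \Gamma_c=(\chi(\rho)-1)\Gamma .
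\]
The superfluid current, absolute vorticity, and energy density are
\[
j=\im(\bar\psi D\psi),\qquad \omega=1+\curl j,\qquad e=\tfrac12|D\psi|^2+F,
\]
and the total energy is $E=\int(e+\frac12\rho|u|^2)$.

We keep $\Lambda,\nu>0$ fixed, and let $\eps\to0$ and $N=N_\eps\to\infty$ in such a way that
\begin{equation}\label{regime}
\log L\ll N\ll L^{1/3}.
\end{equation}
The limiting superfluid velocity $V$, normal velocity $U$, and normal density $\rho_*$ will solve
\begin{equation}\tag{HVBK}\label{HVBK}
\begin{aligned}
\partial_tV+V\cdot\nabla V+V^\perp-\tfrac12\nabla|V-U|^2&=\Lambda^{-1}\nabla\dv V-F_{ns},\\
\rho_*(\partial_tU+U\cdot\nabla U+U^\perp)+\nabla q_*-\nu\Delta U&=\Gamma_*(V-U)+F_{ns},\\
\partial_t\rho_*+U\cdot\nabla\rho_*=\Gamma_*&:=-\dv V,\qquad \dv U=0.
\end{aligned}
\end{equation}
With $\Omega=1+\curl V$ and $\gamma$ as in \eqref{gamma}, the mutual friction is
\begin{equation}\label{friction}
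F_{ns}=\Omega\big(\alpha(V-U)-\alpha'(V-U)^\perp\big),\qquad \alpha=\frac{\gamma}{1+\gamma^2},\quad \alpha'=\frac{\gamma^2}{1+\gamma^2}.
\end{equation}
The term $\Lambda^{-1}\nabla\dv V$ is Khalatnikov's second viscosity \cite{Kh}. We call a solution of \eqref{HVBK} \emph{smooth} if $V,U,\rho_*\in C^1([0,T];C^3(\T^2))$.

\subsection{Weak solutions and the main theorems}

\begin{mydef}[Weak solutions]
A triplet $(\psi,u,\rho)$ is a weak solution on $[0,T]$ if
\begin{enumerate}[(i)]
\item $\psi\in L^\infty_tH^1_x\cap L^{4/3}_tH^2_x$, $B\psi\in L^2_tL^2_x$, $u\in L^\infty_tL^2_x\cap L^2_tH^1_x$, and $m_f/2\le\rho\le2M_f$;
\item \eqref{NLS}--\eqref{DIV} hold in the sense of distributions, with initial data $(\psi_0,u_0,\rho_0)$;
\item for a.e.\ $t$,
\begin{equation}\label{energy}
E(t)+\int_0^t\big(\nu\|\nabla u\|^2+\Lambda\|B\psi\|^2\big)\le E(0).
\end{equation}
\end{enumerate}
\end{mydef}

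\begin{thm}[Mean-field limit]\label{t:limit}
Assume \eqref{regime}. Let $(V,U,\rho_*)$ be a smooth solution of \eqref{HVBK} on $[0,T]$ with $m_f<\rho_*<M_f$. Let $(\psi,u,\rho)$ be weak solutions, depending on $\eps$, such that $u_0\to U(0)$ and $\rho_0\to\rho_*(0)$ in $L^2$, and
\begin{equation}\label{prepared}
j(0)\to V(0)\ \text{ in distributions},\qquad \int e(0)-\pi\hbar^2NL\to\tfrac12\|V(0)\|^2 .
\end{equation}
Then, for every $1\le s<2$,
\[
\operatorname*{ess\,sup}_{0\le t\le T}\big(\|j-V\|_s+\|u-U\|+\|\rho-\rho_*\|+\|1-|\psi|^2\|\big)\to0 .
\]
In particular, $\omega\to\Omega$ in $L^\infty(0,T;\|\cdot\|_*)$.
\end{thm}

In \eqref{prepared}, $\pi\hbar^2NL$ is the self-energy of $N$ vortices. In the limiting system, mutual friction dissipates energy at the rate $\frac{\gamma}{1+\gamma^2}\int\Omega|V-U|^2$. The next result identifies where this energy goes.

\begin{thm}[Equipartition of the dissipation]\label{t:diss}
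Under the hypotheses of Theorem~\ref{t:limit}, both
\[
\nu\int_0^T\|\nabla(u-U)\|^2\qquad\text{and}\qquad \Lambda\int_0^T\|B\psi-\Lambda^{-1}\Gamma_*\psi\|^2
\]
converge to $\displaystyle\frac12\,\frac{\gamma}{1+\gamma^2}\int_0^T\!\!\int\Omega|V-U|^2$.
\end{thm}

The hypotheses can be met for arbitrarily large smooth data with $\Omega(0)\ge0$.

\begin{thm}[Existence]\label{t:exist}\leavevmode
\begin{enumerate}[(i)]
\item For all values of the parameters, all $\psi_0\in H^1$, divergence-free $u_0\in L^2$, and $m_f\le\rho_0\le M_f$, there is a global weak solution.
\item For initial data in $H^7$ with $\dv U(0)=0$ and $\rho_*(0)>0$, the system \eqref{HVBK} has a smooth solution on some interval $[0,T]$.
\item If $V(0)\in C^3$ and $\Omega(0)\ge0$, there are wavefunctions $\psi_0$ satisfying \eqref{prepared}.
\end{enumerate}
\end{thm}

\begin{rem}\label{r:trunc}
The source $\Gamma$ has no sign, and the solutions of \cite{JJK1} are followed only while the density remains in a fixed range $[m_f,M_f]$. In that range $\Gamma_c=0$. Hence Theorems~\ref{t:limit} and~\ref{t:diss} apply to every weak solution of the untruncated equations whose density stays there. Otherwise, the terms containing $\Gamma_c$ continue the solution without affecting the energy balance. We do not prove that these terms vanish for small $\eps$. Theorem~\ref{t:limit} shows that they are supported on a set whose measure tends to zero.
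\end{rem}

\subsection{Significance of the results}
The theorems derive a two-way coupled macroscopic model from Pitaevskii's equations, without smoothing the coupling. The two Hall--Vinen coefficients, the second viscosity, and the rate of mass transfer are all determined by the microscopic parameters. They are not independent: if $\zeta=\Lambda^{-1}$ is the second viscosity, then
\[
(\alpha'/\alpha)^2=\nu/\zeta .
\]
Theorem~\ref{t:diss} shows that half of what is called mutual friction at large scales is ordinary viscous dissipation near the vortices. Our results are restricted to two dimensions, to well-prepared data, and to the dilute range \eqref{regime}. We leave open the range $N\sim L$, where the dragged layer should reach the vortex core.

\subsection{The strategy}
Near a vortex, $D\psi\approx i\psi v$ with $v=\hbar x^\perp/|x|^2$. Suppose that the vortex moves with velocity $R$ relative to the distant normal fluid, and that the nearby fluid responds with a velocity $\varphi$. Then $B\psi\approx\psi(R-\varphi)\cdot v$, and the dissipation is
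\[
\nu\|\nabla\varphi\|^2+\Lambda\|(R-\varphi)\cdot v\|^2 .
\]
Among divergence-free fields supported in a disc of radius $\delta$, the trial profile $\varphi\approx(1-(|x|/\delta)^\kappa)R$ gives $(2\pi\nu\kappa+\pi\Lambda\hbar^2/2\kappa)|R|^2$. The minimum over $\kappa$ is $2\pi\hbar\gamma|R|^2$, and the two terms are then equal. This motivates \eqref{gamma} and Theorem~\ref{t:diss}.

The proof uses a relative energy, as in \cite{Se17,DS}, together with oscillating test functions, as in the homogenization of perforated domains \cite{CM,Al}. Here the obstacles are the unknown vortices. We therefore build a stream function $\Psi$ directly from the vorticity $\omega$, so that its time derivative is controlled by the equation. We test \eqref{NSE} with $\nabla^\perp\Psi$ and the equation for $j$ with $\nabla\Psi$. The first identity gives the force on the normal fluid and the second gives the vortex flux. Together with the dissipation, they complete two squares. These computations need the vortices to be well separated, which we show holds at most times.

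\section{A priori estimates}\label{s:apriori}

In Sections~\ref{s:apriori}--\ref{s:limit} we assume the hypotheses of Theorem~\ref{t:limit}, and write $G=B\psi$. Note that $E(0)\le\pi\hbar^2NL+C_0$ for a constant $C_0$. We use the scales
\[
\tau=e^{-\sqrt{N\log L}},\qquad \delta=\tau^{20},\qquad r_1=e^{-\sqrt{NL}},\qquad r_2=r_1^{1/10}.
\]
By \eqref{regime},
\begin{equation}\label{scales}
P=\tau^{-o(1)},\qquad \log(1/\delta)\ll N,\qquad N^2\ll\log(1/r_1)\ll L/N .
\end{equation}
The energy bound gives $\|\psi\|_{H^1}\le P$ and $\|1-|\psi|^2\|\le\eps P$. Hence $\||\psi|-1\|_s$ is bounded by a positive power of $\eps$ for each $s<\infty$. Such errors are only ever multiplied by $\eps^{-o(1)}$, so we replace $|\psi|$ by $1$ in integrals without further comment.

\subsection{Balance laws}
Let
\[
J=2\im(\partial_t\bar\psi\,D\psi),\qquad \Theta=\hbar\im(\bar\psi\,\partial_t\psi),\qquad S=eI-\re(\overline{D\psi}\otimes D\psi).
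\]
Since $[D_1,D_2]=-i\hbar$, we have
\begin{equation}\label{static}
\dv j=-\tfrac2\hbar\im(\bar\psi H\psi),\qquad \dv S=\tfrac2\hbar\re(\overline{H\psi}\,D\psi)+j^\perp ,
\end{equation}
and $\omega=1-|\psi|^2+\frac2\hbar\im(\overline{D_1\psi}D_2\psi)$. In particular, $\|\omega\|_1\le P$. From \eqref{NLS},
\begin{equation}\label{balance}
\partial_t|\psi|^2+\dv j=-\Gamma,\qquad \partial_tj=J+\nabla\Theta,\qquad J=\dv S-j^\perp-f .
\end{equation}
By \eqref{CPL}, the equation \eqref{NLS} also reads $(\hbar\partial_t+u\cdot D-\frac i2|u|^2)\psi=-(\lambda+i)G$. Therefore
\begin{equation}\label{Theta}
\Theta=-\Lambda^{-1}\Gamma-u\cdot j+\tfrac12|u|^2|\psi|^2-\lambda\im(\bar\psi G).
\end{equation}
Recall that $\lambda=\Lambda\hbar/2\to0$.

\subsection{Locating the vortices}
We quote the ball construction and the Jacobian estimate, due to Jerrard, Sandier, and Jerrard--Soner \cite{Je,Sa,JSo}, in the form given in \cite[Proposition~2.1]{SS11} and \cite[Theorem~6.1]{SS07}.

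\begin{lem}[Vortex balls]\label{l:balls}
Let $\int e\le L$ and $\eps^{1/2}\le r\le L^{-2}$. There are finitely many disjoint closed discs $B_k$, with centers $c_k$, degrees $d_k\in\mathbb Z$, and radii of sum at most $r$, such that
\[
\int_{B_k}e\ge\pi\hbar^2|d_k|\Big(\log\frac r\eps-C\log L\Big),\qquad \Big\|\omega-\frac1N\sum_kd_k\delta_{c_k}\Big\|_*\le rL^C .
\]
\end{lem}

These results are local, and apply to the torus by cutting along a square that misses the discs. We use them with the magnetic potential $A/\hbar$. Its field energy on $B_k$ contributes $O(r^2)$, which is absorbed in the term $C\log L$.

\begin{lem}[There are $N$ simple vortices]\label{l:points}
If $\int e\le\pi\hbar^2NL+C_0$, there are points $a_1,\dots,a_N$ such that, with $\mu=\frac1N\sum_i\delta_{a_i}$,
\begin{enumerate}[(a)]
\item $\|\omega-\mu\|_*\le Pr_1$, and $|a_i-a_k|\ge e^{-CN^2}$ for $i\ne k$;
\item the integral of $e$ outside $\bigcup_iB(a_i,r_1)$ is $o(\hbar^2L)$;
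\item the integral of $e$ over $\bigcup_iB(a_i,\delta)$ is at least $\pi\hbar^2NL-o(1)$.
\end{enumerate}
\end{lem}

\begin{proof}
Apply Lemma~\ref{l:balls} with $r=r_1$. Since $\int\omega=1$, we have $\sum d_k=N$. The energy bound and \eqref{scales} give $\sum|d_k|\le N+o(1)$, so all $d_k\ge0$. Discard the discs of degree zero, and let $a_1,\dots,a_N$ be the remaining centers, repeated according to their degrees. The energy outside these discs is at most
\begin{equation}\label{outside}
\pi\hbar^2N\log(1/r_1)+C,
\end{equation}
which proves (b).

To separate the points, let $r_*=r_1L^{C'}$ with $C'$ large, and set
\[
h(x)=\hbar\sum_i\log_+\frac1{4\max(|x-a_i|,r_*)},\qquad \Sigma=\sum_{i,k}\log\frac1{\max(|a_i-a_k|,r_*)}.
\]
Then $|\nabla h|\le1/r_*$, and both $\int h\,d\mu$ and $\|\nabla h\|^2$ equal $2\pi\hbar^2\Sigma+O(1)$. Integrate the inequality
$\frac12|D\psi|^2\ge-j\cdot\nabla^\perp h-\frac12|\psi|^2|\nabla h|^2$
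outside the discs. We have $-\int j\cdot\nabla^\perp h=\int h(\omega-1)$. Including the discs, and replacing $\omega$ by $\mu$, costs $Pr_1/r_*=o(1)$. So the energy outside the discs is at least $\pi\hbar^2\Sigma-C$. Comparing with \eqref{outside}, the terms of $\Sigma$ with $i\ne k$ have sum $O(N^2)$. They are positive and $\log(1/r_*)\gg N^2$, so (a) follows.

For (c), apply Lemma~\ref{l:balls} with $r=\delta^2$. As before, the degrees are non-negative with sum $N$. Testing the two approximations of $\omega$ with the distance to $\{a_i\}$ shows that each disc of nonzero degree lies in some $B(a_i,\delta)$. These discs carry energy at least $\pi\hbar^2N(L-2\log(1/\delta)-C\log L)=\pi\hbar^2NL-o(1)$.
\end{proof}

\subsection{Energy estimate}
Set $Y(t)=1+\|G\|+\|u\|_{H^1}$.

\begin{lem}[Uniform bounds]\label{l:bounds}
We have $\|u\|_{L^\infty_tL^2_x}+\int_0^TY^2\lesssim1$, and
\begin{equation}\label{H2}
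\|H\psi\|+\|\partial_t\psi\|+\|J\|_1\le PY^{4/3}\qquad\text{for a.e.\ }t .
\end{equation}
\end{lem}

\begin{proof}
The first bound follows from \eqref{energy} and Lemma~\ref{l:points}(c). For the second, write $H\psi=G-iu\cdot D\psi-\frac12|u|^2\psi$. We have $\||u|^2\psi\|\le\|u\|_5^2\|\psi\|_{10}\le PY^{6/5}$. By elliptic regularity, $\|\psi\|_{H^2}\lesssim\eps^{-3}(1+\|H\psi\|)$. Since $\|u\|_L\lesssim\sqrt L\,Y$ and $\eps^{-1/L}$ is a constant, interpolation gives
\[
\|u\cdot D\psi\|\le\|u\|_L\|D\psi\|_{2L/(L-2)}\le PY(1+\|H\psi\|)^{2/L}.
\]
This bounds $H\psi$, and then \eqref{NLS} bounds $\partial_t\psi$ and $J$.
\end{proof}

We call a time \emph{regular} if $Y(t)\le1/\tau$. At such a time, $\|H\psi\|\le\tau^{-2}$. The remaining times are negligible for subquadratic terms, because
\begin{equation}\label{irregular}
\int_{\{Y>1/\tau\}}PY^{3/2}\,dt\le P\tau^{1/2}=o(1).
\end{equation}

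\subsection{The wavefunction at regular times}
Decompose $j=v+w+y$, where
\[
v=\nabla^\perp\Delta^{-1}(\mu-1),\qquad w=\int j+\nabla\Delta^{-1}\dv j,\qquad y=\nabla^\perp\Delta^{-1}(\omega-\mu).
\]
Thus $v$ is the field of the point vortices. Its singular part at $a_i$ is $v_i=\hbar(x-a_i)^\perp/|x-a_i|^2$. Let $\mathcal O$ be the complement of $\bigcup_iB(a_i,r_2)$. The next lemma adapts the methods of \cite{BBH,Se07} to a growing number of vortices.

\begin{lem}[Structure and separation]\label{l:structure}
At a regular time, $\|w\|_{H^1}\le P\tau^{-2}$, $\|y\|_{3/2}\le r_2^3$, and $\sup_{\mathcal O}||\psi|-1|=o(1)$. Moreover,
\begin{equation}\label{structure}
\|D\psi-i\psi(v+w)\|_{L^2(\mathcal O)}+\|y\|_{L^4(\mathcal O)}+\int_{\mathcal O}F\le r_2,
\end{equation}
and $|a_i-a_k|\ge\tau^3$ for $i\neq k$.
\end{lem}

\begin{proof}
The Brezis--Gallou\"et inequality gives $\|\psi\|_\infty\le P$. Then \eqref{static} yields $\|w\|_{H^1}+\|\dv S\|_1\le P\tau^{-2}$. Interpolating between $\|\omega-\mu\|_*\le Pr_1$ and the bound $P$ on the total variation, we see that $\omega-\mu$ has norm at most $Pr_1^{1/3}$ in the dual of $C^{1/3}\supset W^{1,3}$. Hence $\|y\|_{3/2}\le r_2^3$.

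\emph{Step 1: there are no other zeros.} Let $x_0$ be at distance at least $2r_1$ from all the $a_i$. Test $\dv S$ with $(x-x_0)\vartheta(|x-x_0|)$, where $\vartheta=1$ on $[0,2\eps]$, $\vartheta=0$ beyond $\sqrt\eps$, and $\vartheta$ is affine in $\log r$ in between. Since $\operatorname{tr}S=2F$ and $|r\vartheta'|\lesssim1/L$, Lemma~\ref{l:points}(b) gives
\[
\int_{B(x_0,2\eps)}F\lesssim\frac1L\int_{B(x_0,\sqrt\eps)}e+\sqrt\eps\,\|\dv S\|_1=o(\hbar^2).
\]
Remove the constant $A(x_0)$ by a change of gauge, and rescale this disc to radius $2$. The resulting function $\psi'$ satisfies $\|1-|\psi'|^2\|_{L^2}=o(1)$ and $-\Delta\psi'+(|\psi'|^2-1)\psi'=o(1)$ in $L^2$. So it is bounded in $W^{2,4/3}\subset C^{1/2}$ on the unit disc. It follows that $|\psi(x_0)|=1+o(1)$.

\emph{Step 2: proof of \eqref{structure}.} Let $\vartheta$ now be a cutoff vanishing on the discs $B(a_i,r_2/4)$ and equal to $1$ outside the discs $B(a_i,r_2/2)$, with $|\nabla\vartheta|\lesssim1/r_2$. On its support, $\curl(j/|\psi|^2)=-1$. Therefore $\dv y=0$ and $\curl y=\curl b$ there, where $b=(1-|\psi|^{-2})j$. The Calder\'on--Zygmund inequality and the embedding $L^{4/3}\subset W^{-1,4}$ give
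\[
\|\vartheta y\|_4\lesssim\|\vartheta b\|_4+r_2^{-1}\big(\|y\|_{4/3}+\|b\|_{L^{4/3}(\operatorname{supp}\vartheta)}\big).
\]
Insert $j=y+v+w$ in $\vartheta b$. By Step 1, the part containing $y$ is $o(1)\|\vartheta y\|_4$, which is finite and can be absorbed. The other contributions of $b$ are bounded by a positive power of $\eps$. Thus $\|\vartheta y\|_4\lesssim r_2^2$, and $\|\vartheta j\|_4\lesssim1/r_2$.

On the same set, the modulus $m=|\psi|$ satisfies
\[
-\tfrac{\hbar^2}2\Delta m+\frac{|j|^2}{2m^3}+\frac{\hbar^2}{2\eps^2}(m^2-1)m=\frac{\re(\bar\psi H\psi)}m .
\]
Multiply by $m-1$ times the square of a cutoff which equals $1$ on $\mathcal O$ and is supported in $\{\vartheta=1\}$. Since $\|m-1\|\le\eps P$, we obtain $\int_{\mathcal O}(\hbar^2|\nabla m|^2+F)\le\sqrt\eps$. Now \eqref{structure} follows from $D\psi=\psi(\hbar\nabla m/m+ij/m^2)$.

\emph{Step 3: separation.} Let $r_3=r_2^{1/2}$, which is smaller than every power of $e^{-N^2}$. Test $\dv S$ with $\xi\,\vartheta(|x-a_i|/r_3)$, where $\xi$ is a unit vector and $\vartheta$ is now equal to $1$ on $[0,1]$ and to $0$ beyond $2$. By \eqref{structure}, on the annulus $r_3<|x-a_i|<2r_3$ we may replace $S$ by $\frac12|v+w|^2I-(v+w)\otimes(v+w)$, with error $o(1)$. Write $v+w=v_i+(v-v_i)+w$.
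\begin{itemize}
\item The term quadratic in $v_i$ integrates to zero, by parity.
\item The cross term of $v_i$ and $v-v_i$ gives $2\pi\hbar\,\xi\cdot(v-v_i)^\perp(a_i)+o(1)$.
\item The cross term of $v_i$ and $w$ is bounded by the mean of $|w|$ on the annulus, hence by $Cr_3^{-2/L}\|w\|_L\le P\tau^{-2}$.
\item The remaining terms are at most $r_3^{1/2}e^{CN^2}=o(1)$.
\end{itemize}
Thus $|(v-v_i)(a_i)|\le P\tau^{-2}$ for every $i$.

Join two points if their distance is less than $1/(10N)$. Each connected component $\mathcal C$ lifts to the plane, and the points outside it contribute at most $P$ to $(v-v_i)(a_i)$ for $i\in\mathcal C$. So the vectors $p_i=\sum_{k\in\mathcal C\setminus\{i\}}(a_i-a_k)/|a_i-a_k|^2$ are bounded by $P\tau^{-2}$. Expand $\sum_{i\in\mathcal C}|p_i|^2$. As in \cite{HHLT}, the cross terms belonging to a triple of points add up to the inverse square of its circumradius, and are non-negative. Hence
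\[
\sum_{i\ne k\in\mathcal C}|a_i-a_k|^{-2}\le\sum_{i\in\mathcal C}|p_i|^2\le P\tau^{-4},
\]
which proves the separation.
\end{proof}

\section{The layer of dragged fluid}\label{s:layer}

We first rewrite \eqref{HVBK}. Define
\[
R=\frac{(V-U)-\gamma(V-U)^\perp}{1+\gamma^2},\qquad X=U+R,\qquad Z=V-X=\gamma R^\perp .
\]
The field $X$ is the velocity of the vortices. We have $F_{ns}=\gamma\Omega R$, and the first equation of \eqref{HVBK} becomes
\begin{equation}\label{Veq}
\partial_tV+\Omega X^\perp=\nabla\Theta_*,\qquad \Theta_*=-\Lambda^{-1}\Gamma_*-U\cdot V+\tfrac12|U|^2 .
\end{equation}
We denote the differences by
\[
\tu=u-U,\qquad \tj=j-V,\qquad \trho=\rho-\rho_*,\qquad \tG=G-\Lambda^{-1}\Gamma_*\psi .
\]
Let $D_V=D-iV$, and let $e_V$ and $S_V$ be defined like $e$ and $S$, with $D_V$ in place of $D$. Replacing $|\psi|$ by $1$, we have
\begin{equation}\label{force}
f=-\Lambda\im(\overline{D_V\psi}\,\tG)+\Gamma_*\tj+\Gamma V .
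\end{equation}

\subsection{The corrector}
Fix $\eta\in(0,1)$. By approximating $1-e^{-\sigma}$, choose $M$ and a smooth $g:\R\to[0,1]$ with $g=0$ on $(-\infty,0]$, $g=1$ on $[M,\infty)$, and
\begin{equation}\label{profile}
\|g'\|_{L^2(0,\infty)}\le1,\qquad \|1-g-g'\|_{L^2(0,\infty)}\le\eta .
\end{equation}
From now on $\eps$ is small depending on $\eta$. The quantities $P$ and $o(1)$ may depend on $\eta$, but the constants in $\lesssim$ and $O(\cdot)$ do not. Set
\[
\kappa=\frac{\hbar\Lambda}{2\gamma},\qquad r_0=\delta e^{-M/\kappa},\qquad \Phi(x)=g\Big(\kappa\log\frac\delta{|x|}\Big)\,x .
\]
For fixed $\eta$ we have $\log(1/r_0)\le C_\eta N$, so $r_2$ is smaller than every power of $r_0$. Define
\begin{equation}\label{corrector}
\Psi(t,x)=-N\int\Phi(x-x')\cdot R^\perp(t,x')\,\omega(t,x')\,dx',\qquad \varphi=\nabla^\perp\Psi,\qquad K=-\frac\gamma\Lambda\Delta\Psi .
\end{equation}
Since $\gamma^2=\Lambda\nu$,
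\begin{equation}\label{equal}
\nu\|\nabla\varphi\|^2=\Lambda\|K\|^2 .
\end{equation}
The kernel $\Phi$ is supported in $|x|\le\delta$, with $|\nabla\Phi|\lesssim1$ and $|\nabla^2\Phi|\lesssim|x|^{-1}\mathbf 1_{\{r_0\le|x|\le\delta\}}$. By Young's inequality, $\partial_t\omega=\curl J$, and \eqref{H2},
\begin{equation}\label{corrbounds}
\begin{gathered}
\|\nabla\Psi\|_\infty+\|\nabla^2\Psi\|\le P,\qquad \|\nabla\Psi\|_8+\|\nabla^2\Psi\|_{4/3}\le P\delta^{1/4},\\
\|\nabla\partial_t\Psi\|\le PY^{4/3},\qquad \|\partial_t\Psi\|+\|\nabla\partial_t\Psi\|_{4/3}\le P\delta^{1/2}Y^{4/3}.
\end{gathered}
\end{equation}
The corresponding sup norms are bounded by $Pr_0^{-C}$ and $Pr_0^{-C}Y^{4/3}$.

By Lemma~\ref{l:points}(a), replacing $\omega$ by $\mu$ in \eqref{corrector} changes $\Psi$ by at most $r_2$ in $C^2$. We ignore this error, which contributes $o(1)Y$ below. At a regular time, the discs $B(a_i,2\delta)$ are disjoint, and $\varphi$ and $K$ vanish outside the discs $B_i=B(a_i,\delta)$. In $B_i$, use polar coordinates $(r,\theta)$ and put $\sigma=\kappa\log(\delta/r)$ and $R_i=R(a_i)$. Then $\Psi=rg(\sigma)R_i\cdot e_\theta$, so that
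\begin{equation}\label{explicit}
\varphi=gR_i-\kappa g'\,(R_i\cdot e_\theta)e_\theta,\qquad K=p(\sigma)\,R_i\cdot v_i,\qquad p=g'-\tfrac\kappa2g'' .
\end{equation}
In the inner disc $r\le r_0$, we have $\varphi=R_i$ and $-\gamma\nabla\Psi=Z(a_i)$.

\subsection{The force and the flux}

\begin{lem}[Two identities]\label{l:identities}
Uniformly for $t\in[0,T]$,
\begin{align}
\int_0^t\!\!\int\big(\nu\nabla\tu:\nabla\varphi+\Lambda\im(\overline{D_V\psi}\,\tG)\cdot\varphi\big)&=o(1),\label{id1}\\
\int_0^t\!\!\int\big(J\cdot Z-\Lambda\Theta K\big)&=o(1).\label{id2}
\end{align}
\end{lem}

\begin{proof}
Test \eqref{NSE} with $\varphi$, and insert \eqref{force} and $u=U+\tu$. The density is bounded, $\|u\|_4\lesssim Y^{1/2}$, and $\|u\|_8^2\lesssim Y^{3/2}$. So by \eqref{corrbounds}, all terms other than those in \eqref{id1} are bounded by $P\delta^{1/4}(1+\int_0^TY^2)$. For example, $|\int\rho u\cdot\partial_t\varphi|\le P\delta^{1/2}Y^{11/6}$. This proves \eqref{id1}.

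Let $Z_1=Z+\gamma\nabla\Psi$. By \eqref{balance} and the definition of $K$,
\[
\int(J\cdot Z-\Lambda\Theta K)=\int J\cdot Z_1-\gamma\frac d{dt}\int j\cdot\nabla\Psi+\gamma\int j\cdot\nabla\partial_t\Psi .
\]
The second term integrates to $o(1)$, by \eqref{corrbounds}. The third is bounded by $PY^{4/3}$ at all times. At regular times it equals $-\gamma\int\dv j\,\partial_t\Psi$, which is at most $P\tau^{-4}\delta^{1/2}$. By \eqref{irregular}, it also integrates to $o(1)$.

For the first term, let $\hat\jmath$ be a radial mollification of $j$ at scale $r_2$, and write
\[
J=\hat\jmath\,\partial_t|\psi|^2+2\im\big(\partial_t\bar\psi\,(D\psi-i\psi\hat\jmath)\big).
\]
By \eqref{balance} and \eqref{H2}, $\|\partial_t(\hat\jmath\cdot Z_1)\|_\infty\le r_2^{-C}Y^{4/3}$. Integrating by parts in time, the first part of $J$ contributes at most $\eps r_2^{-C}$. The second part contributes at most $PY^{4/3}$ at any time. At a regular time, $v$ is harmonic away from the $a_i$, so mollification does not change it outside the discs $B(a_i,r_0)$. Lemma~\ref{l:structure} then shows that $D\psi-i\psi\hat\jmath$ is $O(r_2^{1/2})$ in $L^2$ outside these discs. Inside them, $|Z_1|\lesssim r_0$. The contribution of a regular time is thus at most $P\tau^{-2}r_0$, and \eqref{id2} follows.
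\end{proof}

\subsection{Estimates in the layer}
At a regular time, define the far field
\[
W=v-\sum_iv_i\mathbf 1_{B_i}+w-V .
\]
On $B_i$ we have $|v-v_i|\lesssim\tau^{-3}$, so $\|W\|_{L^8(\bigcup B_i)}\le P\tau^{-3}$. Since $\delta=\tau^{20}$, Lemma~\ref{l:structure} gives
\begin{equation}\label{far}
\|W\|^2=2\int_{\T^2\setminus\bigcup B_i}e_V+o(1),\qquad \|\tj-W\|_{4/3}\le P\delta^{1/2}.
\end{equation}
For all times, the relative dissipation is
\[
\Dis=\nu\|\nabla(\tu-\varphi)\|^2+\Lambda\|\tG-\psi K\|^2 .
\]

\begin{lem}[The layer at a regular time]\label{l:layer}
Let $\mathcal R=\|W\|\big(\|W\|+\|\tu\|+\Dis^{1/2}\big)+\eta Y$. At a regular time,
\begin{align}
\Lambda\|K\|^2&=\frac\gamma2\int|R|^2d\mu+O(\eta),\label{L1}\\
-\Lambda\int\im(\overline{D_V\psi}\,\tG)\cdot(R-\varphi)&=\Lambda\re\int\bar\psi K\tG+O(\mathcal R),\label{L2}\\
-\Lambda\int\Theta K&=\Lambda\re\int\bar\psi K\tG+\nu\int\nabla\tu:\nabla\varphi\notag\\
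&\qquad+\gamma\int U\cdot R\,d\mu+\gamma\int\Omega\,\tu\cdot R+O(\mathcal R),\label{L3}\\
\int S_V:\nabla X&=O(\mathcal R).\label{L4}
\end{align}
\end{lem}

\begin{proof}
Since $\pi\hbar^2/\kappa=\gamma/(\Lambda N)$, every weight $b(\sigma)$ satisfies
\begin{equation}\label{weight}
\Lambda\sum_i\int_{B_i}|b\,R_i\cdot v_i|^2=\gamma\|b\|_{L^2(0,\infty)}^2\int|R|^2d\mu .
\end{equation}
By \eqref{profile}, $p$ is within $O(\eta)$ of both $g'$ and $1-g$ in $L^2(0,\infty)$. As $\int g'(1-g)=\frac12$, we obtain \eqref{L1}.

\emph{Proof of \eqref{L2}.} Outside the discs $B_i$, we have $\varphi=K=0$, and \eqref{far} bounds the contribution by $C\|W\|\Dis^{1/2}+o(1)Y$. In the inner discs, $|R-\varphi|\lesssim r_0$ and $K=0$, so their contribution is $o(1)Y$. On the annuli $r_0<r<\delta$, we have $D_V\psi=i\psi v_i+o(1)$ in $L^2$, by \eqref{structure}. There \eqref{explicit} gives
\[
(R-\varphi)\cdot v_i=(1-g+\kappa g')R_i\cdot v_i+O(\hbar).
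\]
By \eqref{weight}, this differs from $K$ by $O(\eta)$ in $L^2$. Since $\|\tG\|\lesssim Y$, \eqref{L2} follows.

\emph{Proof of \eqref{L3}.} Insert \eqref{Theta}. The term with $\lambda$ is $o(1)Y$. Recall that $\|K\|_{4/3}\le P\delta^{1/4}=P\tau^5$. Hence the terms $|u|^2K$, $\Gamma_*K$, and $Ku\cdot(v-v_i+w+y)$ contribute $o(1)$. Thus
\begin{equation}\label{L3a}
-\Lambda\int\Theta K=\Lambda\re\int\bar\psi K\tG+\Lambda\sum_i\int_{B_i}K\,u\cdot v_i+o(1)Y .
\end{equation}
Let $u_i(\sigma)$ be the mean of $u$ on the circle of radius $r=\delta e^{-\sigma/\kappa}$ about $a_i$, and let $n_i=\|\nabla u\|_{L^2(B_i)}$. Then $\|\partial_\sigma u_i\|_{L^2(0,\infty)}\lesssim\sqrt N\,n_i$. The Poincar\'e inequality on circles gives $\|(u-u_i)/r\|_{L^2(B_i)}\lesssim n_i$, and so
\begin{align*}
\Lambda\int_{B_i}K\,u\cdot v_i&=\frac\gamma NR_i\cdot\int_0^\infty p\,u_i\,d\sigma+O(N^{-3/2}n_i)\\
&=\frac\gamma NR_i\cdot\Big(u_i(0)+\int_0^\infty\big(1-g+\tfrac\kappa2g'\big)\partial_\sigma u_i\,d\sigma\Big)+O(N^{-3/2}n_i).
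\end{align*}
Because $\dv u=0$, the mean of $(\curl u)e_\theta$ on a circle equals $\partial_ru_i$. Since $\nu\curl\varphi=-\gamma K$, this yields
\[
\nu\int_{B_i}\curl u\,\curl\varphi=\frac\gamma NR_i\cdot\int_0^\infty p\,\partial_\sigma u_i\,d\sigma .
\]
The two weights of $\partial_\sigma u_i$ differ by $O(\eta)$ in $L^2$, and $\sum_in_i\le\sqrt N\,Y$. Also $\int\nabla U:\nabla\varphi=o(1)$. Summing over $i$, we find
\begin{equation}\label{L3b}
\Lambda\sum_i\int_{B_i}K\,u\cdot v_i=\nu\int\nabla\tu:\nabla\varphi+\frac\gamma N\sum_iR_i\cdot u_i(0)+O(\eta Y).
\end{equation}
Let $\mu_\delta$ be the measure obtained from $\mu$ by spreading each atom uniformly over $\partial B_i$. Then $\curl W=\mu_\delta-\Omega$, and $\varphi=0$ on the support of $\mu_\delta$. The mean of $|u|$ on $\partial B_i$ is at most $PY$, so we may replace $R_i$ by $R$ there. Therefore
\begin{align*}
\frac1N\sum_iR_i\cdot u_i(0)&=\int U\cdot R\,d\mu+\int R\cdot(\tu-\varphi)\,d\mu_\delta+o(1)Y\\
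&=\int U\cdot R\,d\mu+\int\Omega R\cdot(\tu-\varphi)-\int W\cdot\nabla^\perp\big(R\cdot(\tu-\varphi)\big)+o(1)Y .
\end{align*}
The last integral is $O(\mathcal R)$, and $\|\varphi\|=o(1)$. With \eqref{L3a} and \eqref{L3b}, this proves \eqref{L3}.

\emph{Proof of \eqref{L4}.} Let $\Xi=\sum_i\vartheta(|x-a_i|/\delta)\,(x-a_i)\cdot\nabla X(a_i)$, where $\vartheta=1$ on $[0,1]$ and $\vartheta=0$ beyond $2$. Then $\nabla(X-\Xi)$ is bounded, and is $O(\delta)$ on the discs $B_i$. By \eqref{far}, $|\int S_V:\nabla(X-\Xi)|\lesssim\|W\|^2+o(1)$. Next, $|S-S_V|\lesssim|j|+|\psi|^2$, and $\nabla\Xi$ is bounded and supported on a set of area $O(N\delta^2)$. Hence
\[
\int S_V:\nabla\Xi=-\int\dv S\cdot\Xi+o(1)=O(P\tau^{-2}\delta)+o(1)=o(1).\qedhere
\]
\end{proof}

\section{The mean-field limit (Proof of Theorems~\ref{t:limit} and~\ref{t:diss})}\label{s:limit}

\subsection{The relative energy}
Define
\[
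\E=\int e_V-\pi\hbar^2NL+\frac12\int\rho|\tu|^2+\frac12\|\trho\|^2 .
\]
The hypotheses give $\E(0)\to0$. On $\bigcup B_i$, the integral of $|e_V-e|$ is $o(1)$. So Lemma~\ref{l:points}(c) shows that, at regular and irregular times alike,
\begin{equation}\label{coercive}
\int_{\T^2\setminus\bigcup B_i}e_V+\frac12\int\rho|\tu|^2+\frac12\|\trho\|^2\le\E+o(1).
\end{equation}
Expanding the squares,
\begin{equation}\label{expand}
\E=E-\pi\hbar^2NL+\int\big(\tfrac12\rho|U|^2-\rho u\cdot U\big)+\int\big(\tfrac12|V|^2-j\cdot V\big)+\tfrac12\|\trho\|^2+o(1).
\end{equation}
We differentiate the last three terms. The symbol $\simeq$ denotes equality up to $o(1)$ after integration over $(0,t)$. By \eqref{balance}, $\dv j$ may be replaced by $-\Gamma$ against smooth functions.

\subsubsection{The normal fluid}
Test \eqref{NSE} with $U$ and \eqref{CON} with $\frac12|U|^2$, and use the second equation of \eqref{HVBK}. This gives
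\begin{multline}\label{normal}
\frac d{dt}\int\big(\tfrac12\rho|U|^2-\rho u\cdot U\big)-\nu\|\nabla u\|^2\\
=-\nu\|\nabla\tu\|^2+\int\big(\tfrac12\Gamma|U|^2-f\cdot U-\Gamma_*\tu\cdot(V-U)-\gamma\Omega\,\tu\cdot R\big)+Q_1,
\end{multline}
where
\[
Q_1=-\int\Big(\trho\,\tu\cdot(\partial_tU+U\cdot\nabla U+U^\perp)+\rho\,(\tu\cdot\nabla U)\cdot\tu+\tfrac12\Gamma_c\,\tu\cdot U\Big).
\]
The continuity equation can be renormalized \cite{DL}, so
\[
\frac12\frac d{dt}\|\trho\|^2=Q_2:=\int\trho\,\big(\Gamma-\Gamma_*+\Gamma_c-\tu\cdot\nabla\rho_*\big).
\]

\subsubsection{The superfluid}
In $\int J\cdot V$, split $V=X+Z$, and use the last identity of \eqref{balance} against $X$. We obtain
\begin{equation}\label{super}
\frac d{dt}\int\big(\tfrac12|V|^2-j\cdot V\big)=\int\big(-\tj\cdot\partial_tV-\Gamma_*\Theta+S:\nabla X+j^\perp\cdot X+f\cdot X-J\cdot Z\big).
\end{equation}
Replacing $|\psi|$ by $1$,
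\[
S-S_V=\big(\tfrac12|V|^2+\tj\cdot V\big)I-V\otimes V-\tj\otimes V-V\otimes\tj .
\]
The divergence of this tensor is $-(\curl j)V^\perp-(\curl V)\tj^\perp-(\dv j)V-(\dv V)\tj$. Since $X\cdot V^\perp=X\cdot Z^\perp=-\gamma X\cdot R$, it follows that
\[
\int(S:\nabla X+j^\perp\cdot X)\simeq\int\big(S_V:\nabla X-\gamma\omega X\cdot R+\Omega X\cdot\tj^\perp-\Gamma X\cdot V-\Gamma_*\tj\cdot X\big).
\]
By \eqref{Veq} and \eqref{Theta},
\begin{align*}
-\int\tj\cdot\partial_tV&\simeq\int\big(\Omega\,\tj\cdot X^\perp-(\Gamma-\Gamma_*)\Theta_*\big),\\
-\int\Gamma_*\Theta&\simeq\int\Gamma_*\big(\Lambda^{-1}\Gamma+u\cdot j-\tfrac12|u|^2\big).
\end{align*}

\subsubsection{The cancellations}
Add \eqref{normal} and \eqref{super}. The terms $\Omega X\cdot\tj^\perp$ and $\Omega\,\tj\cdot X^\perp$ cancel. The force appears only as $f\cdot R$, for which we use \eqref{force}. The terms containing $\Gamma$ or $\Gamma_*$ are then
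\begin{multline*}
\tfrac12\Gamma|U|^2-\Gamma_*\tu\cdot(V-U)-\Gamma X\cdot V-\Gamma_*\tj\cdot X-(\Gamma-\Gamma_*)\Theta_*
+\Gamma_*\big(\Lambda^{-1}\Gamma+u\cdot j-\tfrac12|u|^2\big)\\
+\Gamma_*\tj\cdot R+\Gamma V\cdot R
=\Lambda^{-1}(2\Gamma\Gamma_*-\Gamma_*^2)+\Gamma_*\big(\tu\cdot\tj-\tfrac12|\tu|^2\big).
\end{multline*}
The first term on the right turns $-\Lambda\|G\|^2$ into $-\Lambda\|\tG\|^2$. Call the integral of the second term $Q_3$. Finally, add \eqref{id1}, and use \eqref{id2} to replace $J\cdot Z$. From \eqref{energy} and \eqref{expand}, we conclude that for a.e.\ $t$,
\begin{equation}\label{main}
\E(t)\le\int_0^t(\mathcal I+Q_1+Q_2+Q_3)+o(1),
\end{equation}
where
\begin{multline*}
\mathcal I=-\nu\|\nabla\tu\|^2-\Lambda\|\tG\|^2+\int\Big(\nu\nabla\tu:\nabla\varphi-\Lambda\im(\overline{D_V\psi}\,\tG)\cdot(R-\varphi)-\Lambda\Theta K\\
-\gamma\omega X\cdot R-\gamma\Omega\,\tu\cdot R+S_V:\nabla X\Big).
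\end{multline*}

\subsection{The Gr\"onwall inequality step}
At an irregular time, \eqref{H2} and \eqref{corrbounds} give
\begin{equation}\label{badtime}
\mathcal I+Q_1+Q_2+Q_3\le-\tfrac12\Dis+PY^{3/2}.
\end{equation}
At a regular time, we replace $\omega$ by $\mu$ and insert Lemma~\ref{l:layer}. The terms $\gamma\int\Omega\,\tu\cdot R$ cancel, and $U-X=-R$. Thus
\[
\mathcal I=-\nu\|\nabla\tu\|^2+2\nu\int\nabla\tu:\nabla\varphi-\Lambda\|\tG\|^2+2\Lambda\re\int\bar\psi K\tG-\gamma\int|R|^2d\mu+O(\mathcal R).
\]
By \eqref{equal} and \eqref{L1}, $\gamma\int|R|^2d\mu=\nu\|\nabla\varphi\|^2+\Lambda\|K\|^2+O(\eta)$. This completes both squares:
\[
\mathcal I=-\Dis+O(\mathcal R).
\]

To estimate the $Q_k$, note that
\[
\Gamma-\Gamma_*=\Lambda K+\Lambda\re\big(\bar\psi(\tG-\psi K)\big)
\]
upon replacing $|\psi|$ by $1$, and that $\|K\|_{4/3}\le P\tau^5$. Since $\rho_*$ takes values in a compact subset of $(m_f,M_f)$, we also have $|\Gamma_c|\lesssim|\Gamma|\min(1,|\trho|)$. Using \eqref{far} for $Q_3$, and the boundedness of $\trho$,
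\[
|Q_1|+|Q_2|+|Q_3|\lesssim\big(\|\tu\|+\|\trho\|\big)\big(\|\tu\|+\|\trho\|+\|W\|+\Dis^{1/2}\big)+o(1).
\]
By \eqref{far} and \eqref{coercive}, $\|W\|^2+\|\tu\|^2+\|\trho\|^2\le C\E+o(1)$. Young's inequality therefore gives, at regular times,
\[
\mathcal I+Q_1+Q_2+Q_3\le-\tfrac12\Dis+C\E+C\eta Y .
\]
Insert this and \eqref{badtime} in \eqref{main}, and use \eqref{irregular} and $\E\ge-o(1)$. We get
\[
\E(t)+\frac12\int_0^t\Dis\le C\int_0^t\E+C\eta+o(1),
\]
with $C$ independent of $\eta$. By Gr\"onwall's inequality,
\begin{equation}\label{final}
\limsup_{\eps\to0}\Big(\operatorname*{ess\,sup}_{[0,T]}|\E|+\int_0^T\Dis\Big)\lesssim\eta .
\end{equation}

\subsection{Conclusion}
The relative energy does not depend on $\eta$, so $\E\to0$ in $L^\infty(0,T)$. By \eqref{coercive}, $\tu\to0$ and $\trho\to0$ in $L^\infty_tL^2_x$, and $D_V\psi\to0$ in $L^2$ outside the discs $B_i$. These discs have total area $O(N\delta^2)$, and $\|D_V\psi\|\le P$. Hence $D_V\psi\to0$ in $L^\infty_tL^s_x$ for every $s<2$. Since $\tj=\im(\bar\psi D_V\psi)+(|\psi|^2-1)V$, Theorem~\ref{t:limit} follows.

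In particular, $\|\mu-\Omega\|_*\to0$ uniformly in time. By \eqref{equal}, \eqref{L1}, and \eqref{irregular},
\[
\nu\int_0^T\|\nabla\varphi\|^2=\Lambda\int_0^T\|K\|^2=\frac\gamma2\int_0^T\!\!\int\Omega|R|^2+O(\eta).
\]
By \eqref{final}, $\nabla\tu-\nabla\varphi$ and $\tG-\psi K$ are $O(\sqrt\eta)$ in $L^2_tL^2_x$. Since $|R|^2=|V-U|^2/(1+\gamma^2)$ and $\eta$ is arbitrary, this proves Theorem~\ref{t:diss}.\qed

\section{Existence of solutions (Proof of Theorem~\ref{t:exist})}\label{s:exist}

\subsection{The semi-Galerkin scheme}
Here all parameters are fixed. We use a semi-Galerkin scheme, as in \cite{JJK1}. Let $\Pi_n$ denote the spectral projections of $-D^2$ and of the Stokes operator. We seek $\psi^n$ and $u^n$ in their ranges, and define $\Gamma^n$, $\Gamma_c^n$, and $f^n$ using $G^n=\Pi_nB\psi^n$ in place of $B\psi$. We solve
\[
\hbar\partial_t\psi^n=-i\Pi_nH\psi^n-\lambda G^n,
\]
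the projection of \eqref{NSE}, and \eqref{CON} with mollified initial density.

Let $\mathsf r:\R\to(m_f/2,2M_f)$ solve $\mathsf r'=\chi(\mathsf r)$ with $\mathsf r(m_f)=m_f$. It is the identity on $[m_f,M_f]$. Then $\rho^n=\mathsf r(\varrho^n)$, where
\begin{equation}\label{linear}
\partial_t\varrho^n+u^n\cdot\nabla\varrho^n=\Gamma^n .
\end{equation}
So $\rho^n$ is given by characteristics and stays in the required range, and a contraction argument gives a local solution. Dropping the index $n$, and using $H\psi=B\psi-iu\cdot D\psi-\frac12|u|^2\psi$, we find
\begin{align*}
\frac d{dt}\int e+\Lambda\|G\|^2&=\int\big(\tfrac12|u|^2\Gamma-u\cdot f\big),\\
\frac12\frac d{dt}\int\rho|u|^2+\nu\|\nabla u\|^2&=\int\big(u\cdot f-\tfrac12|u|^2\Gamma\big).
\end{align*}
Thus \eqref{energy} holds with equality, and the approximate solutions are global. The proof of \eqref{H2}, with the exponent $8$ in place of $L$, bounds $\psi^n$ in $L^{3/2}_tH^2_x\cap W^{1,3/2}_tL^2_x$.

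\subsection{Compactness arguments}
By the Aubin--Lions lemma, a subsequence of $\psi^n$ converges strongly in $L^2_tH^1_x$, and $\rho^n\to\rho$ in $C_tH^{-1}_x$. Hence $\rho^nu^n\rightharpoonup\rho u$. The momentum equation shows that $\Pi_n(\rho^nu^n)$ is compact in $L^2_tH^{-1}_x$. It follows that $\iint\rho^n|u^n|^2\to\iint\rho|u|^2$, and so $u^n\to u$ in $L^2_tL^2_x$.

Next, write $\hbar\partial_t\psi^n-\frac12(\lambda+i)D^2\psi^n=\Pi_nh^n$. The right-hand side $h^n$ consists of the cubic term, $u^n\cdot D\psi^n$, and $|u^n|^2\psi^n$. By interpolation, it is bounded in $L^{3/2}_tL^2_x\cap L^{9/7}_tL^3_x$. It also converges in measure, hence in $L^{4/3}_tL^2_x$. Maximal regularity in Hilbert spaces \cite{dS} then gives strong convergence of $D^2\psi^n$, and so of $G^n$, in $L^{4/3}_tL^2_x$. Therefore $\Gamma^n\to\Gamma$ in $L^1$. By the stability theorem of DiPerna and Lions \cite{DL} applied to \eqref{linear}, $\rho^n$ converges in measure. We can now pass to the limit in every term, and \eqref{energy} follows from lower semicontinuity. This proves (i).

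\subsection{Smooth solutions of the limiting system}
Let $\mathcal N=\|V\|_{H^7}^2+\|U\|_{H^7}^2+\|\rho_*\|_{H^7}^2$. The constants below depend on $\mathcal N$ and on a positive lower bound for $\rho_*$. Write \eqref{Veq} as
\[
\partial_tV+X\cdot\nabla V-X_k\nabla V_k+X^\perp=\nabla\big(\Lambda^{-1}\dv V-U\cdot V+\tfrac12|U|^2\big),
\]
where $X$ is linear in $U$ and $V$. Apply $\partial^\beta$ with $|\beta|\le7$, and test with $\partial^\beta V$. The commutators and the transport term are bounded by $C$. After an integration by parts, the term $X_k\nabla\partial^\beta V_k$ and the last two gradient terms are bounded by $C(1+\|\dv V\|_{H^7})$. The transport estimate for $\rho_*$ has the same bound.

The force in the equation for $U$ is bounded in $H^6$. The elliptic equation for the pressure then gives $\|\partial_tU\|_{H^6}\le C(1+\|\nabla U\|_{H^7})$, which controls $[\partial^\beta,\rho_*]\partial_tU$. Measuring $\partial^\beta U$ with the weight $\rho_*$, we obtain for an equivalent norm
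\[
\frac{d\mathcal N}{dt}+\Lambda^{-1}\|\dv V\|_{H^7}^2+\nu\|\nabla U\|_{H^7}^2\le C .
\]
This estimate is unaffected by adding a small multiple of $\Delta V$ to the equation for $V$, which makes the system solvable by the usual iteration. By compactness, there is a local solution in $L^\infty_tH^7_x$. The equations show that it belongs to $C^1([0,T];C^3)$. This proves (ii).

\subsection{The initial conditions}
We use the standard construction (see \cite{BBH,Se17}). Write $V$ and $\Omega$ for their initial values, and let $\mathcal G$ be the Green function of $-\Delta$ on $\T^2$. Draw $a_1,\dots,a_N$ independently with the probability density $\Omega$. With probability tending to one, they are $N^{-2}$-separated. By the law of large numbers, we can thus choose separated points such that $\mu\rightharpoonup\Omega$ and
\[
\iint_{x\ne x'}\mathcal G(x-x')\,d(\mu-\Omega)(x)\,d(\mu-\Omega)(x')\to0 .
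\]
Let $b=V+\nabla^\perp\Delta^{-1}(\mu-\Omega)+c$, where $c$ is a constant vector. Then $1+\curl b=2\pi\hbar\sum_i\delta_{a_i}$. We can choose $|c|\lesssim\hbar$ to fix the two periods, so that there is a unimodular wavefunction $n$, smooth away from the $a_i$, with $Dn=ibn$. Set $\psi_0=n\prod_i\min(1,|x-a_i|/\eps)$. Then $j(0)\to V$ in distributions. Each core contributes $O(\hbar^2)$ to the energy, so
\[
\int e_V=\frac12\int_{\T^2\setminus\bigcup B(a_i,\eps)}|b-V|^2+o(1)=\pi\hbar^2NL+o(1).
\]
Expanding $e_V$ gives \eqref{prepared}, and proves (iii).\qed

\begin{thebibliography}{99}
\bibitem{Al} G. Allaire, \emph{Homogenization of the Navier--Stokes equations in open sets perforated with tiny holes I}, Arch. Ration. Mech. Anal. 113 (1991).
\bibitem{BK} I. L. Bekharevich and I. M. Khalatnikov, \emph{Phenomenological derivation of the equations of vortex motion in He II}, Sov. Phys. JETP 13 (1961).
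\bibitem{BBH} F. Bethuel, H. Brezis, and F. H\'elein, \emph{Ginzburg--Landau Vortices}, Birkh\"auser, 1994.
\bibitem{Ch} O. Chugreeva, \emph{Motion of the Ginzburg--Landau vortices for the mixed flow with convective forcing}, arXiv:1509.03445.
\bibitem{CM} D. Cioranescu and F. Murat, \emph{Un terme \'etrange venu d'ailleurs}, Coll\`ege de France Seminar II, Pitman, 1982.
\bibitem{CJ} J. E. Colliander and R. L. Jerrard, \emph{Vortex dynamics for the Ginzburg--Landau--Schr\"odinger equation}, Int. Math. Res. Not. (1998).
\bibitem{dP} M. del Pino, R. Juneman, M. Musso, and J. Wei, \emph{On the vortex filament conjecture for the Gross--Pitaevskii equation}, arXiv:2609.13078.
\bibitem{dS} L. de Simon, \emph{Un'applicazione della teoria degli integrali singolari allo studio delle equazioni differenziali lineari astratte del primo ordine}, Rend. Sem. Mat. Univ. Padova 34 (1964).
\bibitem{DL} R. J. DiPerna and P.-L. Lions, \emph{Ordinary differential equations, transport theory and Sobolev spaces}, Invent. Math. 98 (1989).
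\bibitem{DS} M. Duerinckx and S. Serfaty, \emph{Mean-field dynamics for Ginzburg--Landau vortices with pinning and forcing}, Ann. PDE 4 (2018).
\bibitem{HV} H. E. Hall and W. F. Vinen, \emph{The rotation of liquid helium II. II. The theory of mutual friction in uniformly rotating helium II}, Proc. Roy. Soc. A 238 (1956).
\bibitem{HHLT} M. Hoffmann-Ostenhof, T. Hoffmann-Ostenhof, A. Laptev, and J. Tidblom, \emph{Many-particle Hardy inequalities}, J. Lond. Math. Soc. 77 (2008).
\bibitem{JJK1} J. Jang, P. C. Jayanti, and I. Kukavica, \emph{Small-data global existence of solutions for the Pitaevskii model of superfluidity}, arXiv:2305.12496.
\bibitem{JJK2} J. Jang, P. C. Jayanti, and I. Kukavica, \emph{On the mass transfer in the 3D Pitaevskii model}, arXiv:2310.06305.
\bibitem{J} P. C. Jayanti, \emph{Local-in-time analytic solutions for an inviscid model of superfluidity in 3D}, arXiv:2409.09404.
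\bibitem{JT1} P. C. Jayanti and K. Trivisa, \emph{Local weak solutions to a Navier--Stokes-nonlinear-Schr\"odinger model of superfluidity}, arXiv:2106.04659.
\bibitem{JT2} P. C. Jayanti and K. Trivisa, \emph{Uniqueness in a Navier--Stokes-nonlinear-Schr\"odinger model of superfluidity}, arXiv:2109.14083.
\bibitem{JT3} P. C. Jayanti and K. Trivisa, \emph{Global regularity of the 2D HVBK equations}, J. Nonlinear Sci. 31 (2021).
\bibitem{Je} R. L. Jerrard, \emph{Lower bounds for generalized Ginzburg--Landau functionals}, SIAM J. Math. Anal. 30 (1999).
\bibitem{JSo} R. L. Jerrard and H. M. Soner, \emph{The Jacobian and the Ginzburg--Landau energy}, Calc. Var. PDE 14 (2002).
\bibitem{JSp} R. L. Jerrard and D. Spirn, \emph{Hydrodynamic limit of the Gross--Pitaevskii equation}, Comm. PDE 40 (2015).
\bibitem{Kh} I. M. Khalatnikov, \emph{An Introduction to the Theory of Superfluidity}, Benjamin, 1965.
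\bibitem{KMMS} M. Kurzke, C. Melcher, R. Moser, and D. Spirn, \emph{Dynamics for Ginzburg--Landau vortices under a mixed flow}, Indiana Univ. Math. J. 58 (2009).
\bibitem{KS} M. Kurzke and D. Spirn, \emph{Vortex liquids and the Ginzburg--Landau equation}, Forum Math. Sigma 2 (2014).
\bibitem{LX} F.-H. Lin and J. X. Xin, \emph{On the incompressible fluid limit and the vortex motion law of the nonlinear Schr\"odinger equation}, Comm. Math. Phys. 200 (1999).
\bibitem{Mi} E. Miot, \emph{Dynamics of vortices for the complex Ginzburg--Landau equation}, Anal. PDE 2 (2009).
\bibitem{P59} L. P. Pitaevskii, \emph{Phenomenological theory of superfluidity near the $\lambda$ point}, Sov. Phys. JETP 8 (1959).
\bibitem{P77} L. P. Pitaevskii, \emph{Calculation of the phenomenological parameters of mutual friction in superfluid helium near the $\lambda$ point}, JETP Lett. 25 (1977).
\bibitem{Sa} E. Sandier, \emph{Lower bounds for the energy of unit vector fields and applications}, J. Funct. Anal. 152 (1998).
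\bibitem{SS07} E. Sandier and S. Serfaty, \emph{Vortices in the Magnetic Ginzburg--Landau Model}, Birkh\"auser, 2007.
\bibitem{SS11} E. Sandier and S. Serfaty, \emph{Improved lower bounds for Ginzburg--Landau energies via mass displacement}, Anal. PDE 4 (2011).
\bibitem{Sch} K. W. Schwarz, \emph{Three-dimensional vortex dynamics in superfluid $^4$He: line-line and line-boundary interactions}, Phys. Rev. B 31 (1985).
\bibitem{Se07} S. Serfaty, \emph{Vortex collisions and energy-dissipation rates in the Ginzburg--Landau heat flow, Part I}, J. Eur. Math. Soc. 9 (2007).
\bibitem{Se17} S. Serfaty, \emph{Mean field limits of the Gross--Pitaevskii and parabolic Ginzburg--Landau equations}, J. Amer. Math. Soc. 30 (2017).
\bibitem{ST} S. Serfaty and I. Tice, \emph{Ginzburg--Landau vortex dynamics with pinning and strong applied currents}, Arch. Ration. Mech. Anal. 201 (2011).
\bibitem{So} E. B. Sonin, \emph{Vortex oscillations and hydrodynamics of rotating superfluids}, Rev. Mod. Phys. 59 (1987).
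\end{thebibliography}

\end{document}
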